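# Optimal arrays for information transfer by diffuse waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest average information capacity that $m$ transmitters and $n$ receivers can attain in a disordered medium when the correlations within each array may be chosen freely. The solution is exact for all $m$, $n$ and signal to noise ratios $S/N$. The receivers must be uncorrelated, and the correlation matrix of the transmitters must be proportional to a projector, whose rank $p$ depends on $S/N$. Two linear arrays with spacings $\lambda/2$ and $(p/m)\lambda/2$ reach this maximum up to an explicit relative error. The error vanishes for large $p$ and $k\ell$, where $k=2\pi/\lambda$ and $\ell$ is the mean free path. For $m=n\to\infty$ and weak signals, the maximum is $1.16\,(S/N)^{1/2}$ bits per receiver, against $0.92\,(S/N)^{1/2}$ for the best identical equally spaced arrays. We also solve the large-$n$ problem when the two correlation matrices must be identical. The optimal spectrum then has two nonzero levels for $S/N<3.59$, so equal spacing is not optimal even in this restricted class.

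## I. Introduction

A disordered medium couples every element of a transmitting array to every element of a receiving one. The resulting channel can carry information at a rate proportional to the number of elements [1–3]. This rate depends on the correlations of the scattered field, and hence on where the elements are placed. It is natural to ask which placement is best.

Skipetrov [4] answered this question for two identical linear arrays of $n\to\infty$ elements with a common spacing $a$. He found that $ka=\pi$ is best for $S/N>3.35$. For weaker signals the best spacing is smaller, and the capacity per receiver is $0.92\,(S/N)^{1/2}$ bits. The large-$n$ formula behind this result has since been proved [5,6]. It gives the capacity of a given pair of arrays, but it does not identify the best pair.

Several parts of the optimization problem are understood. Correlation between receivers is harmful [7]. With a single receiver, full correlation of the transmitters is optimal [8]. Sayeed and Raghavan [9] adapted the spacing to $S/N$ in sparse multipath channels. Wu *et al.* [10] recently optimized positions in a fading channel with equal independent inputs, analytically for two elements and numerically otherwise.

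The closest result is that of Do, Lee and Lozano [11] for deterministic line-of-sight channels. They bounded the capacity of all placements by that of a channel with equal nonzero singular values, and approached the bound with linear arrays. In their problem the capacity is a sum over modes. In a random medium the modes interfere, and the average capacity at finite size is not such a sum. To our knowledge, its maximum over correlations has not been found before.

In this paper we find that maximum for every size and every $S/N$. The main step is an inequality for random determinants. It shows that two active modes of unequal strength can always be improved upon.

The paper is organized as follows. Section II gives the exact maximum, the arrays that realize it, and its large-$n$ form. Section III treats identical arrays, and Sec. IV summarizes the results. The proofs are in Appendices A–C.

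## II. Information capacity of a channel between arbitrary arrays

### A. General definitions

We use the model of Ref. [4]. The $n\times m$ Green matrix is $G=\langle I\rangle^{1/2}K_R^{1/2}WK_T^{1/2}$. Here $\langle I\rangle$ is the mean intensity, and $W$ has independent standard circular complex Gaussian entries. The matrices $K_T$ and $K_R$ describe the correlations within the two arrays. For two point elements a distance $r$ apart, the corresponding entry is

$$K(r)=\frac{\sin kr}{kr}\,e^{-r/2\ell}.\tag{1}$$

The receiver knows $G$, while the transmitter knows only its statistics. Let $N$ be the noise power and $s=S/N=m\langle I\rangle/N>0$. The average capacity is

$$\langle C\rangle=\max_{Q\ge0,\ \mathrm{Tr}\,Q\le m}\Big\langle\ln\det\Big[I_n+\frac sm K_R^{1/2}WK_T^{1/2}QK_T^{1/2}W^+K_R^{1/2}\Big]\Big\rangle ,\tag{2}$$

where $Q$ is the input covariance. Capacities are in nats unless stated otherwise.

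We call $K_T$ and $K_R$ *admissible* if they are positive semidefinite with traces $m$ and $n$. Every placement of point elements gives admissible matrices, whatever the value of $k\ell$. Only the eigenvalues of these matrices affect Eq. (2). Every admissible spectrum occurs with unit diagonal, for instance in a circulant matrix.

### B. Maximum capacity at finite $m$ and $n$

Let $W_p$ consist of $p$ columns of $W$, and define

$$C_p=\Big\langle\ln\det\Big(I_n+\frac{sm}{p^2}W_pW_p^+\Big)\Big\rangle,\qquad C_{\max}=\max_{1\le p\le m}C_p .\tag{3}$$

Each $C_p$ is the capacity of an uncorrelated channel and is given by Telatar's one-dimensional integral [2].

**Theorem 1.** *For all $m,n\ge1$, all $s>0$ and all admissible $K_T,K_R$,*

$$\langle C\rangle\le C_{\max}.$$

*Equality holds if and only if $K_R=I_n$ and $K_T=(m/p)\Pi$, where $\Pi$ is an orthogonal projector whose rank $p$ maximizes $C_p$. The optimal input is then $Q=K_T$.*

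The proof is in Appendix A. The theorem reduces the search over all correlation matrices and inputs to a comparison of $m$ numbers.

The condition $K_R=I_n$ is met by a linear array with $ka=\pi$, because Eq. (1) vanishes at all multiples of $\lambda/2$. If $p$ divides $m$, point transmitters also meet their condition exactly, for any $k\ell$. One places $m/p$ of them at each of $p$ collinear sites spaced by $\lambda/2$.

### C. Linear arrays at finite $k\ell$

For general $p$, equally spaced transmitters come close to the optimum.

**Theorem 2.** *Let $k\ell\ge1$ and $1\le p\le m$. Take a linear receiving array with $ka=\pi$ and a linear transmitting array with $ka=\pi p/m$. Then, for all $n$ and $s$,*

$$\langle C\rangle\ge\big[1-\epsilon(\pi p)-\epsilon(k\ell)\big]\,C_p,\qquad \epsilon(x)=\frac{4(4+\ln x)}{\pi x}.\tag{4}$$

The proof is in Appendix B. With the optimal $p$, no other geometry can improve on these two arrays by more than a fraction $\epsilon(\pi p)+\epsilon(k\ell)$ of $C_{\max}$.

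### D. Maximum capacity at $m=n\to\infty$

Let $t_0\simeq4.92$ be the root larger than $1$ of $\ln t=2(1-1/t)$. The number $t_0-1$ also appears in the line-of-sight problem [11]. Put

$$\alpha=\frac{t_0-1}{t_0^2}\simeq0.162,\qquad s_0=t_0(t_0-1)\simeq19.3 .$$

Uncorrelated arrays have the known limiting capacity per receiver [4]

$$c_{\rm u}(s)=2\ln(1+y)-\frac y{1+y},\qquad y(1+y)=s,\quad y>0.\tag{5}$$

**Corollary.** *Let $m=n\to\infty$. For $s\ge s_0$, $C_{\max}/n\to c_{\rm u}(s)$. For $s<s_0$,*

$$\frac{C_{\max}}n\to\ln(1+y)+\frac y{1+y}>c_{\rm u}(s),\qquad y^2=\alpha s(1+y),\quad y>0,\tag{6}$$

*and this value is reached with $p/n\to s/(t_0y)$.*

By Theorem 2, linear arrays attain Eq. (6) as $k\ell\to\infty$, with transmitter spacing $ka=\pi s/(t_0y)$. For $s\to0$ the capacity per receiver is $2\sqrt{\alpha s}$ nats, or $1.161\sqrt s$ bits. This is 26% above the maximum found in Ref. [4].

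## III. Maximum capacity of identical arrays

We now impose the symmetry assumed in Ref. [4], namely $m=n$ and $K_T=K_R=K$. The transmitter favors a concentrated spectrum and the receiver a flat one, so the optimum is a compromise.

We describe it by a parameter $\chi\ge2$. Let $\tau\in(0,1)$ solve $\tau e^{-\tau}=\chi e^{-\chi}$, and put

$$z_+=\frac{1-\tau}{\chi+\tau-2},\qquad z_-=\frac{1+z_+}{\chi}-1 .\tag{7}$$

Define $\beta$, $y$ and $s$ by

$$\beta(1-\tau)=\frac{\beta z_+}{1+z_+}+\frac{(1-\beta)z_-}{1+z_-},\qquad y=\beta z_++(1-\beta)z_-,\qquad s=\frac{y^2}{\tau z_+}.\tag{8}$$

At $\chi=2$ we have $\tau\simeq0.4064$, $z_->0$, $\beta=1$ and $s=s_1=(1-\tau)/\tau^2\simeq3.59$. Let $\chi_0\simeq2.203$ be the first zero of $z_-$. There $\beta=s=0$, $z_+=z_0\simeq1.203$ and $\tau=\tau_0\simeq0.343$. By continuity, each $s\in(0,s_1)$ is obtained from some $\chi\in(2,\chi_0)$. We set

$$c_{\rm id}(s)=\ln(1+z_-)+\frac{y-z_-}{1+z_-}\quad(s<s_1),\qquad c_{\rm id}(s)=c_{\rm u}(s)\quad(s\ge s_1).\tag{9}$$

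**Theorem 3.** *For every $n$ and every admissible $K$,*

$$\langle C\rangle\le n\,c_{\rm id}(s)+\ln(1+e\,n^{3/2}),\tag{10}$$

*and $\max_K\langle C\rangle/n\to c_{\rm id}(s)$ as $n\to\infty$. For $s\ge s_1$ the limit is reached by $K=I_n$. For $s<s_1$ it is reached by spectra with a fraction $\beta$ of the eigenvalues at $\kappa_+=z_+/y$ and the rest at $\kappa_-=z_-/y$. No other limiting eigenvalue distribution reaches it. These levels satisfy $0<\kappa_-<\kappa_+/2$.*

The proof is in Appendix C. At $k\ell\to\infty$, the spectrum of a long equally spaced array takes only the values $j\pi/ka$ and $(j+1)\pi/ka$, with $j=\lfloor ka/\pi\rfloor$ [4]. Either the lower value is zero or the ratio is at most $2$. The maximum of Ref. [4] is therefore strictly below $c_{\rm id}$ for every $s<s_1$.

Point elements reach $c_{\rm id}$, for any $k\ell$, in the following cases.

1. For $s\ge s_1$, use half-wavelength spacing.
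2. When $\beta=1/2$, $1/3$ or $1/4$, use widely separated pairs, equilateral triangles or regular tetrahedra, respectively. Choose the edge $r$ so that $K(r)=1-\kappa_-$. A cluster of $j=1/\beta$ elements then has one eigenvalue $j-(j-1)\kappa_-=\kappa_+$ and $j-1$ eigenvalues $\kappa_-$.
3. As $s\to0$, the bound is reached to leading order by gathering about 92% of the elements in groups and leaving the others single. This gives $c_{\rm id}\sim\sqrt{\tau_0z_0s}$ nats, or $0.927\sqrt s$ bits (Appendix C).

We do not know whether point elements can realize the two-level spectrum at every $s<s_1$.

## IV. Conclusion

We have found the exact maximum of the average capacity over all correlations of the two arrays, at every size and signal to noise ratio. We have also identified all maximizers and shown that linear arrays approach the maximum. For $m=n\to\infty$ the results compare as follows.

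| Arrays | Bits per receiver as $s\to0$ | Spacing $\lambda/2$ at both ends is optimal for |
|---|---|---|
| Identical, equally spaced [4] | $0.919\sqrt s$ | $s\ge3.35$ |
| Identical, arbitrary | $0.927\sqrt s$ | $s\ge3.59$ |
| Arbitrary | $1.161\sqrt s$ | $s\ge19.3$ |

Most of the gain comes from treating the two ends differently. As in Ref. [4], we assumed Gaussian field statistics and constrained $\mathrm{Tr}\,Q$. Mutual coupling is thus neglected. Constraining the radiated power of coupled antennas is a different problem, in which close spacing loses its advantage [12].

## Appendix A: Maximum capacity at finite $m$ and $n$

### 1. Reduction to a simplex

Let $A=(s/m)K_T^{1/2}QK_T^{1/2}$ have eigenvalues $d_1^2,\dots,d_m^2$, with $d_j\ge0$. The logarithm in Eq. (2) equals $\ln\det(I_m+A^{1/2}W^+K_RWA^{1/2})$.

This expression is concave in $K_R$, and its average is unchanged by $K_R\to UK_RU^+$ with $U$ unitary. Averaging over $U$ shows that $K_R=I_n$ is optimal, as is known [7]. The inequality is strict if $A\neq0$ and $K_R\ne I_n$. Indeed, $\ln\det$ is strictly concave, and $w^+UK_RU^+w$ depends on $U$ for every $w\ne0$.

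For $K_R=I_n$ the average equals

$$F(d)=\Big\langle\ln\det\Big(I_n+\sum_jd_j^2w_jw_j^+\Big)\Big\rangle ,$$

where the $w_j$ are independent standard complex Gaussian vectors. The Cauchy–Schwarz inequality for the trace norm gives

$$\sum_jd_j=\sqrt{s/m}\,\big\|K_T^{1/2}Q^{1/2}\big\|_1\le\sqrt{sm},\tag{A1}$$

with equality only for $Q=K_T$. Since $F$ increases strictly in each $d_j$, it remains to maximize $F$ on the simplex $\sum_j d_j=\sqrt{sm}$.

**Lemma.** *Fix $d_3,\dots,d_m$ and $D=d_1+d_2$. Write $F=H(v)$, where $v=d_1d_2$. If $0<v<D^2/4$ and $H'(v)\le0$, then $H(v)<H(0)$.*

Suppose a maximizer had two unequal positive coordinates. They would give an interior value of $v$ with $H'(v)=0$ and $H(v)\ge H(0)$, contrary to the Lemma. Hence every maximizer has $p$ coordinates equal to $\sqrt{sm}/p$, for some $p$, and the rest equal to zero. Its value is $C_p$.

When $Q=K_T$, the $d_j$ are the eigenvalues of $\sqrt{s/m}\,K_T$. This gives both the necessity and the sufficiency of the equality conditions in Theorem 1. It remains to prove the Lemma.

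### 2. Integral representation

We use the following result of Gao, Smith and Clark [13]. Let $w,w_l$ be independent standard complex Gaussian vectors in $\mathbb C^n$, and let $b_l\ge0$. Then $X=w^+(I_n+\sum_lb_lw_lw_l^+)^{-1}w$ satisfies

$$\Pr(X>x)=\frac{1}{E(x)}\sum_{j=0}^{n-1}c_jx^j,\qquad E(x)=e^x\prod_l(1+b_lx)=\sum_{j\ge0}c_jx^j .\tag{A2}$$

Take $b_l=d_l^2$ for $l\ge3$. Let $P_1(x)$ be the right-hand side of the first formula in Eq. (A2). Let $P_2(x)$ be the same expression with the sum stopped at $n-2$, so that $P_2=0$ if $n=1$. We need two properties.

(i) $P_1$ and $P_2$ are nonincreasing, $P_1>0$, and $0\le P_2\le P_1\le1$. This holds because they are tail probabilities in dimensions $n$ and $n-1$, and all $c_j$ are positive.

(ii) $xP_2/(1-P_2)$ is nonincreasing. This holds because it equals

$$\frac{\sum_{j\le n-2}c_jx^{j-n+2}}{\sum_{j\ge n-1}c_jx^{j-n+1}},$$

with a nonincreasing numerator and an increasing denominator.

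Adding a term $b\,ww^+$ to the matrix raises the mean log-determinant by

$$\langle\ln(1+bX)\rangle=\int_0^\infty\frac{b}{1+bx}\Pr(X>x)\,dx .$$

We add the terms with $d_1$ and $d_2$ in turn. By Eq. (A2), the two tail probabilities are $P_1$ and $(P_1+d_1^2xP_2)/(1+d_1^2x)$. Therefore

$$H(v)=\text{const}+\int_0^\infty\Big[P_1\Big(1-\frac1q\Big)+P_2\frac{v^2x^2}q\Big]\frac{dx}x,\tag{A3}$$

where $q=(1+d_1^2x)(1+d_2^2x)=(1-vx)^2+D^2x$. The functions $P_{1,2}$ do not depend on $v$ and decay exponentially, so we may differentiate under the integral.

After differentiating, we put $u=vx$ and $\rho=D^2/v\ge4$, so that

$$q=(1-u)^2+\rho u .$$

From now on $P_{1,2}$ are regarded as functions of $u$, which preserves (i) and (ii). Integrals run over $0<u<\infty$ unless limits are shown. We obtain

$$J\equiv\frac v2H'(v)=\int(P_1f_1+P_2f_2)\,du,\qquad f_1=\frac{u-1}{q^2},\quad f_2=\frac{u[1+(\rho-1)u]}{q^2},\tag{A4}$$

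and

$$H(v)-H(0)=\int\Big[P_1\frac{u-2}{q(1+\rho u)}+P_2\frac uq\Big]du .$$

Subtracting $3J/2$ gives

$$H(v)-H(0)-\tfrac32J=\int P_1h_1\,du+\int P_2h_2\,du,\tag{A5}$$

with

$$h_1=\frac1{q^2}\Big[\frac{u(u-2)^2}{1+\rho u}-\frac{1+u}2\Big],\qquad h_2=\frac u{q^2}\Big[u^2-\frac{\rho+1}2u-\frac12\Big].$$

We shall show that the first integral in Eq. (A5) is negative, and that the second is nonpositive whenever $J\le0$. This proves the Lemma.

### 3. A moment inequality

Let $M_j=\int u^jq^{-2}du$. The substitution $u\to1/u$ gives $M_2=M_0$. We have $(u/q)'=(1-u^2)/q^2$, and $q\le\rho(1+u)^2/4$ because $\rho\ge4$. Integration by parts yields

$$2(M_0-M_1)=\int\frac{1-u}{1+u}\Big(\frac uq\Big)'du=\int\frac{2u\,du}{(1+u)^2q}\le\frac\rho2M_1 .$$

Thus

$$M_0\le(1+\rho/4)M_1 .\tag{A6}$$

### 4. The first integral

The function $h_1$ has the sign of $R-1$, where

$$R=\frac{2u(u-2)^2}{(1+\rho u)(1+u)} .$$

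On $[0,2]$ we have $R<1$, since

$$(1+4u)(1+u)-2u(u-2)^2\ge1-3u+8u^2>0 .$$

For $u>2$, $R$ is a product of positive increasing factors and tends to infinity. So $h_1$ changes sign once, from negative to positive, at some point $u_1$.

Using $u/(1+\rho u)<1/\rho$, we find

$$\int h_1\,du<\Big(\frac5\rho-\frac12\Big)M_0-\Big(\frac4\rho+\frac12\Big)M_1 .$$

The right-hand side is negative for $\rho\ge10$. For $4\le\rho<10$, Eq. (A6) bounds it by $(1/\rho+1/4-\rho/8)M_1\le0$. Since $P_1$ is positive and nonincreasing,

$$\int P_1h_1\,du\le P_1(u_1)\int h_1\,du<0 .$$

### 5. The second integral

Put $\Omega(u)=uP_2/(1-P_2)$. It is nonincreasing by (ii), and $P_2=\Omega/(\Omega+u)$. We first show that $J\le0$ implies $\Omega(5/2)<1$.

Suppose instead that $\Omega(5/2)\ge1$. Then $P_2\ge1/(1+u)$ for $u\le5/2$. Note that

$$f_1+f_2=\frac d{du}\frac{u(u-1)}q,\qquad\text{so}\qquad\int_0^1(f_1+f_2)\,du=0 .$$

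On $(0,1)$ we have $f_1<0$ and $P_1\le1$. There $q\ge\rho u$ also gives

$$f_2=\frac uq\Big[1+\frac{u(1-u)}q\Big]\le\frac1\rho\Big[1+\frac{1-u}4\Big].$$

The contribution of $(0,1)$ to $J$ is therefore at least

$$-\int_0^1\frac{uf_2}{1+u}\,du\ge-\frac1\rho\Big(\frac{11}8-\frac32\ln2\Big)>-\frac{0.34}\rho .$$

On $(1,\infty)$ both $f_1$ and $f_2$ are positive. Moreover, $P_1\ge P_2\ge2/7$ up to $u=5/2$. This interval contributes at least

$$\frac27\,\frac{u(u-1)}q\bigg|_{u=5/2}=\frac{30}{7(9+10\rho)}\ge\frac{120}{343\rho}>\frac{0.34}\rho .$$

Hence $J>0$, which proves the implication.

Now assume $J\le0$. The function $h_2$ changes sign once, from negative to positive, at a point $u_2>(\rho+1)/2\ge5/2$. Thus $\Omega_2=\Omega(u_2)<1$, and $(1+u)/(\Omega_2+u)$ is nonincreasing. For $u<u_2$ it follows that

$$(1+u)P_2(u)\ge\frac{\Omega_2(1+u)}{\Omega_2+u}\ge(1+u_2)P_2(u_2),$$

and both inequalities reverse for $u>u_2$. Consequently,

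$$\int P_2h_2\,du\le(1+u_2)P_2(u_2)\int\frac{h_2\,du}{1+u}.$$

To evaluate the last integral, let $L_j=\int u^j(1+u)^{-1}q^{-2}du$. The substitution $u\to1/u$ gives $L_1=L_2$. Since $L_j+L_{j+1}=M_j$, we get $L_1=L_2=M_1/2$ and $L_3=M_0-M_1/2$. By Eq. (A6),

$$\int\frac{h_2\,du}{1+u}=M_0-(1+\rho/4)M_1\le0 .$$

The Lemma and Theorem 1 follow. ∎

## Appendix B: Linear arrays and the limit $n\to\infty$

### 1. Proof of Theorem 2

We have $K_R=I_n$ and choose $Q=K_T$. Put $\theta=ka=\pi p/m$ and $\Lambda=(p/m)K_T$. The matrix $\Lambda$ is Toeplitz, with entries $e^{-a|j|/2\ell}\sin(\theta j)/(\pi j)$ on its $j$th diagonal. Its symbol is the indicator of $[-\theta,\theta]$ convolved with a Poisson kernel. Its eigenvalues $\mu_1\ge\dots\ge\mu_m$ thus lie in $[0,1]$, and their sum is $p$.

In the notation of Appendix A, $d_j^2=b\mu_j^2$ with $b=sm/p^2$. Let $\Delta_j$ be the mean increment of the log-determinant when a $j$th term of strength $b$ is added to $j-1$ such terms. The $\Delta_j$ are nonincreasing, and $\sum_{j\le p}\Delta_j=C_p$.

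Weakening the earlier terms increases $X$ in Eq. (A2). Also, $\ln(1+\mu^2bX)\ge\mu^2\ln(1+bX)$. With Chebyshev's sum inequality, these facts give

$$\langle C\rangle\ge\sum_{j\le p}\mu_j^2\Delta_j\ge\frac{C_p}p\sum_{j\le p}\mu_j^2 .$$

Let $\delta=\sum_{j\le p}(1-\mu_j)=\sum_{j>p}\mu_j$. Then $\sum_{j\le p}\mu_j^2\ge p-2\delta$. Furthermore,

$$V\equiv p-\mathrm{Tr}\,\Lambda^2=\sum_j\mu_j(1-\mu_j)\ge\mu_p\delta+(1-\mu_p)\delta=\delta .$$

Hence $\langle C\rangle\ge(1-2V/p)C_p$. Parseval's identity for the indicator gives

$$V=\frac2{\pi^2}\sum_{j\ge1}\frac{\sin^2\theta j}{j^2}\Big[m-(m-j)_+e^{-ja/\ell}\Big]\le\frac2{\pi^2}\Big[T(m)+\frac{ma}\ell\,T(\ell/a)\Big],$$

where $T(M)=\sum_{j\ge1}\min(j,M)\,j^{-2}\sin^2\theta j$.

Suppose $\theta M\ge1$. The terms with $j\le1/\theta$ contribute at most $1$ to $T(M)$, because $\sin^2\theta j\le\theta j$. Those with $1/\theta<j\le M$ contribute at most $1+\ln\theta M$, and those with $j>M$ at most $2$. Thus $T(M)\le4+\ln\theta M$.

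Substituting $\theta m=\pi p$, $\theta\ell/a=k\ell$ and $ma/\ell=\pi p/(k\ell)$ gives Eq. (4). ∎

### 2. Proof of the Corollary

We recall the large-$n$ theorem [5,6]. Let $K_R$ have bounded norm and a limiting eigenvalue distribution $\nu$ of mean $1$. Let $p/n\to\beta>0$ and $nb\to g>0$. Then

$$\frac1n\big\langle\ln\det(I_n+bK_R^{1/2}W_pW_p^+K_R^{1/2})\big\rangle\to\int\ln(1+\kappa y)\,d\nu(\kappa)+\beta\ln(1+gx)-xy,$$

where $x,y>0$ solve $x=\int\kappa(1+\kappa y)^{-1}d\nu$ and $y=\beta g/(1+gx)$.

Suppose the power is shared equally among $p$ transmitting modes of eigenvalue $\kappa_+$. Then $\beta g=s\kappa_+$. Eliminating $x$, we write the limit as

$$\min_{y>0}\Big\{\int\ln(1+\kappa y)\,d\nu+\beta\,\psi(s\kappa_+/y)\Big\}.\tag{B1}$$

Here $\psi(t)=\ln t-1+1/t$ for $t\ge1$, and $\psi(t)=0$ for $t\le1$. The expression in braces is convex in $\ln y$. Its stationarity condition is the equation for $y$:

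$$\int\frac{\kappa y}{1+\kappa y}\,d\nu=\beta\Big(1-\frac y{s\kappa_+}\Big).\tag{B2}$$

For $C_p$, the measure $\nu$ is concentrated at $1$ and $\kappa_+=1/\beta$. Sequences with $p/n\to0$ are irrelevant, since Jensen's inequality gives $C_p\le p\ln(1+sn^2/p^2)=o(n)$. By passing to subsequences, we see that $C_{\max}/n$ tends to the supremum of Eq. (B1) over $0<\beta\le1$.

The ratio $\psi(t)/t$ increases up to $t_0$, where it equals $\alpha$, and then decreases. So for every $\beta$ and $y$, Eq. (B1) is at most $\ln(1+y)+\alpha s/y$.

For $s<s_0$, take $y$ from Eq. (6) and $\beta=s/(t_0y)<1$. Then Eq. (B2) holds and this bound is attained. For $\beta=1$ the bound is strict, because $s/y\ne t_0$.

For $s\ge s_0$, take $y$ from Eq. (5). Then $s/y=1+y\ge t_0$, so $\beta\psi(s/(\beta y))\le\psi(s/y)$ for all $\beta\le1$. Equation (B2) holds at $\beta=1$, and the maximum is $c_{\rm u}$. ∎

## Appendix C: Maximum capacity of identical arrays

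### 1. A bound that is linear in the spectrum

Let $\kappa_i$ be the eigenvalues of $K$, and work in its eigenbasis. We start from the standard bound by the mean determinant (see, e.g., Ref. [14]). Jensen's inequality, the Cauchy–Binet formula and Hadamard's inequality for the principal minors of $Q$ give

$$e^{\langle C\rangle}\le\sum_{j=0}^nj!\,(s/n)^j\,e_j(\{\kappa_i\})\,e_j(\{\kappa_iQ_{ii}\}).$$

Here $Q$ is the optimal input and the $e_j$ are elementary symmetric polynomials.

For nonnegative $a_i$ and $x>0$, we have $e_j(\{a_i\})\le x^{-j}\prod_i(1+a_ix)$. Fix $y>0$ and $j\ge1$. We apply this inequality with $x=y$ to the first polynomial, and with $x=js/(ny)$ to the second. We also use $j!\le e\sqrt j\,(j/e)^j$.

Put $\xi_i=jQ_{ii}/n$, so that $\sum_i\xi_i\le j$. The $j$th term is then at most

$$e\sqrt n\,\prod_i(1+\kappa_iy)(1+\xi_is\kappa_i/y)\,e^{-\xi_i}.$$

Since $\max_{\xi\ge0}[\ln(1+t\xi)-\xi]=\psi(t)$, summation over $j$ gives

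$$\langle C\rangle\le\sum_i\Gamma(\kappa_iy)+\ln(1+e\,n^{3/2}),\qquad\Gamma(z)=\ln(1+z)+\psi(sz/y^2).\tag{C1}$$

### 2. A supporting line

Suppose $s=y^2/(\tau z_+)$ for some $z_+>0$ and $0<\tau<1/2$. Let $\gamma=\Gamma'(z_+)$ and

$$\chi=\gamma(1+z_+)=1+(1-\tau)\frac{1+z_+}{z_+}.$$

This relation agrees with Eq. (7). Let $h$ be $\Gamma$ minus its tangent at $z_+$. We claim that $h\le0$ on $[0,\infty)$ whenever $\chi-\ln\chi\le\tau-\ln\tau$.

For $z\le\tau z_+$, $h$ equals $\ln(1+z)-\gamma z$ plus a constant. The maximum of that expression over $z>-1$ is attained at $1+z=1/\gamma$. It equals $(\chi-\ln\chi)-(\tau-\ln\tau)\le0$.

For $z>\tau z_+$, $h'$ has the sign of the cubic

$$z^2+(1+z)(z-\tau z_+)-\gamma z^2(1+z).$$

This cubic is negative at $0$ and positive at $-\infty$, so it has at most two positive roots. One of them is $z_+$, where

$$h''(z_+)=-(1+z_+)^{-2}-(1-2\tau)z_+^{-2}<0 .$$

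The other root is smaller, because the cubic is negative at $0$. Hence the maximum of $h$ on $[\tau z_+,\infty)$ is attained only at $\tau z_+$ or $z_+$. This proves the claim.

The mean of the numbers $\kappa_iy$ is $y$. The sum in Eq. (C1) is therefore at most $n$ times the value of the tangent at $z=y$.

### 3. Proof of Theorem 3

For $s\ge s_1$, take $y$ from Eq. (5), $z_+=y$ and $\tau=1/(1+y)$. Then $\chi=2$, and the condition of the claim is equivalent to $s\ge s_1$. The tangent at $y$ has the value $c_{\rm u}$, which $K=I_n$ attains in the limit.

For $s<s_1$, use Eqs. (7) and (8). The condition of the claim holds with equality, and $1+z_-=1/\gamma$.

At $\chi=9/4$ one has $\tau\simeq0.330$ and $z_-<0$. So $\chi_0<9/4$, and $0.32<\tau<0.41$ throughout the range considered. It follows that $z_+<2.2$ and $z_+(1-\chi\tau)<1<\chi-1$. This is equivalent to $z_-<\tau z_+$. In particular, $0<\kappa_-<\kappa_+/2$. Also $0<\beta<1$, since $z_+/(1+z_+)=(1-\tau)/(\chi-1)<1-\tau$.

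The tangent thus touches $\Gamma$ exactly at $z_-$ and $z_+$. Its value at $y$ is $c_{\rm id}$, which proves Eq. (10).

Now take the two-level spectrum, and share the power equally among the modes at $\kappa_+$. The first of Eqs. (8) is precisely Eq. (B2). Hence Eq. (B1) equals $\beta\Gamma(z_+)+(1-\beta)\Gamma(z_-)=c_{\rm id}$.

Conversely, by Eq. (C1), any sequence that attains this limit has $n^{-1}\sum_ih(\kappa_iy)\to0$. The function $h$ is negative except at $z_\pm$ and decreases linearly at infinity. The eigenvalues must therefore concentrate at $\kappa_\pm$, and the trace fixes their proportions. ∎

### 4. Weak signals

At $\chi=\chi_0$ we have $\gamma=1$, $\Gamma(z_0)=z_0$ and $1-\tau_0=z_0^2/(1+z_0)$. The tangent is then the function $z$ itself. Taking $y=y_0=\sqrt{\tau_0z_0s}$ in Eq. (C1) shows that $c_{\rm id}(s)\le y_0$ for all $s$.

For the converse, use collinear sites spaced by $\lambda/2$. Put a fraction $f=(1+z_0)/(2z_0)\simeq0.92$ of the elements in groups of $M=\lceil z_0/y_0\rceil$ per site, and the others one per site. The eigenvalues are $M$ with weight $f/M$, $1$ with weight $1-f$, and $0$ otherwise.

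Transmit on the modes of eigenvalue $M$, and set $y=\omega y_0$ in Eq. (B1). As $s\to0$, the expression in braces divided by $y_0$ tends to

$$\frac f{z_0}\Big[\ln(1+z_0\omega)+\psi\Big(\frac1{\tau_0\omega}\Big)\Big]+(1-f)\,\omega .$$

This function is strictly convex in $\ln\omega$. Our choice of $f$ makes it stationary at $\omega=1$, where it equals $1$. By convexity the minima converge as well. These arrays therefore achieve $y_0[1+o(1)]$ per receiver, and $c_{\rm id}\sim\sqrt{\tau_0z_0s}$. ∎
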